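\documentclass{iopart}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{A Lower Limit on the Charmonium Relaxation Time from Euclidean
Chromoelectric Correlators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inelastic rate which drives charmonium toward equilibrium in the
quark-gluon plasma is usually taken from a model of the medium or of its
spectral function. It is shown that a single value of the Euclidean
chromoelectric correlator bounds this rate from above, in closed form and
without analytic continuation. The bound covers gluodissociation and inelastic
parton scattering, any central binding potential and any repulsive octet
potential. For the ground state it involves only the quark mass, the binding
energy and the $P$-$S$ splitting $\Delta$. For $T\le\Delta\le4T$ it is optimal
within a factor of 2.25. Lower bounds on the rate, and limits on suppression
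and regeneration, are also derived.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec_intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The charmonium yield of an ultrarelativistic heavy-ion collision results from a
competition between suppression~\cite{MS86} and
regeneration~\cite{BMS00,TSR01}. For thermalized charm quarks, both are
contained in the rate equation
\beq
\frac{dN_\psi}{dt}=-\Gamma_\psi\,\left[N_\psi-N_\psi^{eq}\right] \ ,
\qquad \Gamma_\psi=1/\tau_\psi \ .
\label{rate}
\eeq
Rapp and Grandchamp~\cite{RG03} examined what lattice QCD implies for its
ingredients. Their relaxation times $\tau_\psi$ in the Quark-Gluon Plasma (QGP)
came from perturbative cross sections for gluodissociation~\cite{BP79} and
quasifree scattering~\cite{GR01}.

Nonperturbative rates have since been obtained from lattice-constrained
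$T$-matrices~\cite{WTR25,FWR26}, and widths from the imaginary part of the
static potential~\cite{LPDW26}. In effective field theory the medium enters
through a real-time chromoelectric correlator~\cite{BESV17,YM21}. The latest
master equations~\cite{DBGG26,BLMV26} no longer expand in the binding energy
over temperature, and therefore need the medium correlator at all frequencies.
The lattice provides it only in imaginary time, and Ref.~\cite{BLMV26} has to
model its spectral function. This raises the following questions:
\begin{itemize}
\item
Does the Euclidean correlator restrict $\tau_\psi$ if nothing is assumed about
the shape of the spectral function?
\item
How much must be known about the bound and continuum wave functions, and is the
dipole approximation needed?
\item
How far can such a restriction be improved, and is it two-sided?
\item
What follows for the size of the regeneration term?
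\end{itemize}

Our main answer is the inequality, for the $J/\psi$ or any other ground state,
\beq
\Gamma_\psi\;\le\;13.03\;\frac{e^{-E_b\tau}\,G(\tau)}
{M\,\Delta^{5/2}\,\sqrt{\tau}} \qquad {\rm for\ every}\ 0<\tau<1/T \ .
\label{main}
\eeq
Here $G$ is the Euclidean correlator, $M$ the quark mass, $E_b$ the binding
energy and $\Delta$ the $P$-$S$ splitting. We are not aware of an earlier bound
of this kind. Spectral positivity has been used before to bound integrals with
a {\em known} kernel numerically~\cite{Law24,AFJOS26,MT26}. In our case the
kernel depends on two potentials and on the momentum transfer, and the new step
is a bound on it which is uniform in all of these. It combines a radial form of
the commutator method of Morawetz and Lavine~\cite{Mor68,Lav71} with moment
inequalities of the Bertlmann-Martin type~\cite{BM80}.

Sec.~\ref{sec_open} introduces the correlators, starting from open charm. In
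Sec.~\ref{sec_hidden} we first specify the rate, second derive
Eq.~(\ref{main}) and its extension to excited states, and third turn to
optimality and lower bounds. Sec.~\ref{sec_model} applies the results to the
rate equation, and Sec.~\ref{sec_concl} contains the conclusions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Open Charm and the Chromoelectric Correlator}
\label{sec_open}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $\beta=1/T$, and let $\omega$ be the energy supplied by the medium. The
real-time and Euclidean correlators are
\begin{eqnarray}
W(\omega)&=&\frac{g^2}{6N_c}\int dt\; e^{-i\omega t}\,
\langle E_i^a(t)E_i^a(0)\rangle\;\ge\;0 \ ,
\\
G(\tau)&=&\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,W(\omega)\,
e^{\omega\tau} \ , \qquad 0<\tau<\beta \ .
\label{G}
\end{eqnarray}
Wilson lines are understood, and two choices for them will be needed.

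With fundamental Wilson lines, $G=G_E$ is the correlator of the force on a
single heavy quark, and $W(0)=\kappa$ is the momentum diffusion
coefficient~\cite{CT06,CLM09}. In terms of the usual spectral function,
$W=2\rho_E/(e^{\beta\omega}-1)$. Thus $We^{\omega/2T}$ is even, and
\beq
G_E(\beta/2)=\int_0^\infty\frac{d\omega}{\pi}\,W(\omega)\,e^{\omega/2T}
\equiv{\cal R}\;\frac{\pi^2T^4}{3} \ .
\label{R}
\eeq
The ratio ${\cal R}$ equals $g^2C_F$ at leading order and is measured directly
on the lattice. It reaches about 4 in quenched QCD, and is considerably larger
with dynamical quarks~\cite{Alt23}.

With an adjoint Wilson line between the two fields, $G=G_{adj}$ governs
singlet-octet transitions~\cite{YM21,SY23}. It has been computed in SU(3)
gauge theory~\cite{TUM25}. In this case
\beq
W(\omega)=\frac{2\pi g^2}{6N_cZ}\sum_{n,m}e^{-\beta E_n}\,
|\langle m|E_i^a|n\rangle|^2\;\delta(\omega-E_n+E_m) \ ,
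\eeq
where $n$ labels states of the medium alone and $m$ states of the medium with a
static adjoint source. Positivity and Eq.~(\ref{G}) hold, but there is no
symmetry under $\tau\to\beta-\tau$.

Euclidean data of finite precision bound $W(0)$ neither from above nor away
from zero (cf.~Ref.~\cite{PT06}). A peak or a hole of width $\eta$ around
$\omega=0$ changes $W(0)$ at will, but $G(\tau)$ only by $O(\eta)$. The
high-temperature formula $\Gamma_\psi=\kappa\langle r^2\rangle$~\cite{BESV17}
inherits this problem. The rate at finite binding energy does not.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Charmonium Dissociation in QCD Matter}
\label{sec_hidden}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Inelastic Rates}
\label{ssec_rate}
The relative motion of the pair is described by
$H_{s,o}=-\nabla^2/M+V_{s,o}(r)$ in the singlet and octet channels. Both
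potentials may depend on temperature. The singlet potential is arbitrary. It
has an exponentially decaying bound state $\psi=R(r)Y_{Lm}$ of energy
$-E_b<0$, measured from the octet threshold. Of the octet potential we require
\beq
V_o'(r)\le0 \ , \qquad 0\le V_o(r)\le{\rm const}/r \ .
\label{Vo}
\eeq
This includes the repulsive Coulomb potential, its screened versions and free
final-state quarks.

Singlet-octet transitions are induced by the color voltage between the quarks,
\beq
\frac{g}{\sqrt{2N_c}}\int_{-1/2}^{1/2}d\xi\;
{\bf r}\cdot{\bf E}^a({\bf x}_{cm}+\xi{\bf r}) \ .
\label{Hint}
\eeq
We take $\Gamma_\psi$ to be the golden-rule rate for this coupling, and omit
the velocity-suppressed magnetic couplings. There are two standard ways to
evaluate it.
\begin{itemize}
\item[(A)]
The dipole term is kept, and the medium is treated to all orders in
$g$~\cite{YM21,BLMV26}. Then $G=G_{adj}$.
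\item[(B)]
All multipoles are kept, and the pair exchanges one gluon with an arbitrarily
dressed thermal propagator. The longitudinal part of Eq.~(\ref{Hint}) is the
coupling of Refs.~\cite{BE18,DBGG26}. It describes inelastic parton scattering,
including recoil and the interference between $c$ and $\bar c$. The transverse
part contains gluodissociation. In this approximation the same propagator gives
the force correlator of a single quark, so that $G=G_E$.
\end{itemize}

In case (B), we decompose the field into modes of momentum ${\bf q}$ with three
real polarization vectors ${\bf e}_\lambda$. For an isotropic, parity-invariant
medium their weights $w_\lambda(\omega,q)$ are non-negative,
$w_\lambda e^{\omega/2T}$ is even in $\omega$, and
\beq
W(\omega)=\frac13\sum_\lambda\int\frac{d^3q}{(2\pi)^3}\,w_\lambda(\omega,q) \ .
\label{Wsum}
\eeq
The golden rule then gives
\beq
\Gamma_\psi=\frac13\sum_\lambda\int\frac{d^3q}{(2\pi)^3}\int d\omega\;
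w_\lambda(\omega,q)\;s_{\lambda{\bf q}}(\omega-E_b-X) \ .
\label{Gam}
\eeq
Here $X=(q^2+2\,{\bf q}\cdot{\bf P})/4M$ is the recoil energy of a charmonium
of momentum ${\bf P}$. The dissociation strength, averaged over $m$, is
\beq
s_{\lambda{\bf q}}(\epsilon)=\langle\phi|\,\delta(H_o-\epsilon)\,|\phi\rangle
\ , \qquad
\phi=\sqrt3\;({\bf e}_\lambda\cdot{\bf r})\,
\frac{\sin({\bf q}\cdot{\bf r}/2)}{{\bf q}\cdot{\bf r}/2}\;\psi \ .
\label{s}
\eeq
Case (A) has the same form with
$w_\lambda=(2\pi)^3\delta^3({\bf q})W(\omega)$.

Everything below follows from Eqs.~(\ref{G}) and (\ref{Vo})--(\ref{s}) without
further approximation. Rates which resum multiple scattering beyond the dipole
limit, such as those of Ref.~\cite{WTR25}, are not covered.

\subsection{Dissociation Strength}
\label{ssec_str}
Positivity of $W$ limits the rate only if $s(\epsilon)$ cannot develop
arbitrarily high peaks. We now show that a repulsive final state excludes them.

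Put $\epsilon=p^2/M$ and $U=MV_o+\ell(\ell+1)/r^2$. Let $u_\ell$ be the regular
solution of $u_\ell''=(U-p^2)u_\ell$ with unit amplitude at infinity. Since
$H_o$ has only the continuous spectrum $\epsilon\ge0$, the expansion
$\phi=\sum\phi_{\ell\mu}(r)Y_{\ell\mu}/r$ yields
\beq
s(\epsilon)=\frac{M}{\pi p}\sum_{\ell\mu}
\left|\int_0^\infty dr\,\phi_{\ell\mu}\,u_\ell\right|^2 \ .
\label{spw}
\eeq
The function $Q=u_\ell'^2+(p^2-U)u_\ell^2$ satisfies
\beq
Q'=-U'u_\ell^2\ge0 \ , \qquad Q(\infty)=p^2 \ .
\label{Q}
\eeq

For $\ell\ge1$ one has $u_\ell\sim r^{\ell+1}$ at the origin, so $Q(0)=0$. By
Eq.~(\ref{Vo}), $-U'\ge2\ell(\ell+1)/r^3$. Integrating Eq.~(\ref{Q}) gives
$\int dr\,u_\ell^2/r^3\le p^2/[2\ell(\ell+1)]$, and the Cauchy-Schwarz
inequality leads to
\beq
\left|\int dr\,\phi_{\ell\mu}\,u_\ell\right|^2\le
\frac{p^2}{2\ell(\ell+1)}\int dr\,r^3\,|\phi_{\ell\mu}|^2 \ .
\label{CS}
\eeq
The ratio $\sin x/x$ in Eq.~(\ref{s}) is at most one in modulus, and the
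$m$-average of $|\psi|^2$ is isotropic. Hence
$\sum_{\ell\mu}\int dr\,r^3|\phi_{\ell\mu}|^2\le\langle r^5\rangle$ after
averaging, for all ${\bf q}$ and $\lambda$.

The factor multiplying $\psi$ in Eq.~(\ref{s}) is odd under
${\bf r}\to-{\bf r}$. For even $L$, therefore, only odd $\ell$ occur, and the
coefficient in Eq.~(\ref{CS}) is at most $p^2/4$. For odd $L$, the waves with
$\ell\ge2$ have a coefficient of at most $p^2/12$, and $\ell=0$ remains to be
treated.

Wherever $U\le p^2$, Eq.~(\ref{Q}) gives $|u_0'|\le p$. The region $U>p^2$, if
present, is an interval starting at the origin. There $u_0$ can be taken
positive and is convex, so $u_0'$ is positive and below its value at the
turning point. Thus $|u_0|\le pr$ everywhere. Bessel's inequality for the
$Y_{Lm}$ gives $\sum_m|\phi_{00}|^2\le r^4R^2$. By Minkowski's inequality,
\beq
\sum_m\left|\int dr\,\phi_{00}\,u_0\right|^2\le
p^2\left(\int dr\,r^3|R|\right)^2 \ .
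\eeq

Inserting these estimates into Eq.~(\ref{spw}), we find
\beq
s_{\lambda{\bf q}}(\epsilon)\;\le\;\frac{M^{3/2}\Lambda}{4\pi}\,
\sqrt{\epsilon}\;\theta(\epsilon) \ ,
\label{sbound}
\eeq
where
\beq
\Lambda=\left\{
\begin{array}{ll}
\langle r^5\rangle & (L\ {\rm even}) \\[1mm]
\frac13\langle r^5\rangle+\frac{4}{2L+1}\left(\int dr\,r^3|R|\right)^2
& (L\ {\rm odd}) \ .
\end{array}\right.
\eeq
The right-hand side of Eq.~(\ref{sbound}) depends neither on $V_o$ nor on the
momentum and polarization of the gluon.

For the ground state, the wave function can be eliminated as well. Let
$\Delta>0$ be the distance from the ground state to the bottom of the $P$-wave
spectrum of $H_s$. For real $f({\bf r})$, an integration by parts gives
\beq
\langle f\psi|H_s+E_b|f\psi\rangle=\langle|\nabla f|^2\rangle/M \ .
\eeq
With $f=r^k\cos\vartheta$, the state $f\psi$ is a pure $P$ wave, so the
left-hand side is at least $\Delta\langle f^2\rangle$. Performing the angular
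averages,
\beq
M\Delta\,\langle r^{2k}\rangle\le(k^2+2)\,\langle r^{2k-2}\rangle \ .
\eeq
The case $k=1$ is the Bertlmann-Martin inequality~\cite{BM80}, and implies
$\langle r\rangle\le(3/M\Delta)^{1/2}$. Using next $k=3/2$ and $k=5/2$,
\beq
\langle r^5\rangle\le\frac{c_5}{(M\Delta)^{5/2}} \ , \qquad
c_5=\frac{33}{4}\cdot\frac{17}{4}\cdot\sqrt3\simeq60.73 \ .
\label{r5}
\eeq

\subsection{Upper Bound from the Euclidean Correlator}
\label{ssec_up}
For any $\tau>0$ and real $\epsilon$,
\beq
\sqrt\epsilon\;\theta(\epsilon)\le e^{\epsilon\tau}/\sqrt{2e\tau} \ ,
\label{exp}
\eeq
with equality at $\epsilon=1/2\tau$. We insert Eqs.~(\ref{sbound}) and
(\ref{exp}) into Eq.~(\ref{Gam}). The recoil then appears only through a factor
$e^{-\tau X}$, which is at most one for a charmonium at rest. For a thermal
distribution of ${\bf P}$, $X$ is Gaussian with mean $q^2/4M$ and variance
$\sigma^2=q^2T/2M$, so that
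\beq
\langle e^{-\tau X}\rangle=\exp\left[-\tau(1-\tau T)\,q^2/4M\right]\le1
\qquad(\tau\le\beta) \ .
\eeq
By Eqs.~(\ref{Wsum}) and (\ref{G}), the remaining integral is $2\pi G(\tau)$.
For every bound state, at rest or thermally averaged, and in both cases (A) and
(B), we arrive at
\beq
\Gamma_\psi\;\le\;\frac{M^{3/2}\Lambda}{\sqrt{8e\tau}}\;
e^{-E_b\tau}\,G(\tau) \ , \qquad 0<\tau<\beta \ .
\label{gen}
\eeq
Together with Eq.~(\ref{r5}) and $c_5/\sqrt{8e}<13.03$, this proves
Eq.~(\ref{main}).

The correlator $G_{adj}$ depends on the subtraction of the Wilson-line
self-energy. A change $\delta m$ in this subtraction multiplies $G_{adj}$ by
$e^{-\delta m\,\tau}$ and lowers $E_b$ by $\delta m$. The product in
Eq.~(\ref{gen}) is thus scheme independent.

In case (B), a factor of 2 is gained at $\tau=\beta/2$. For a state at rest
only $\omega>0$ contributes to Eq.~(\ref{Gam}), and these frequencies carry
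half of $G_E(\beta/2)$. The same gain holds for the thermal average if
$E_b\ge2T$. To see this, combine the contributions of $\omega$ and $-\omega$,
which have equal weights $w_\lambda e^{\omega/2T}$. The factor $e^{-X/2T}$
turns the distribution of $X$ into $e^{-y}$ times a centered Gaussian of
variance $\sigma^2$, where $y=\sigma^2/8T^2$. Both frequencies are above
threshold only if $X<-E_b$. By symmetry and Chebyshev's inequality, this has
probability at most $\sigma^2/2E_b^2\le y$. The two together therefore
contribute at most $(1+y)e^{-y}\le1$ times the bound for one of them.

For the ground state, using $c_5/(4\sqrt e)<9.21$, we obtain
\beq
\Gamma_\psi\;\le\;\bar\Gamma\equiv
9.21\,\frac{\sqrt T\,e^{-E_b/2T}}{M\Delta^{5/2}}\;G_E(\beta/2)
\simeq30.3\;{\cal R}\;\frac{T^{9/2}\,e^{-E_b/2T}}{M\Delta^{5/2}} \ .
\label{mid}
\eeq
In this approximation, the correlator from which charm diffusion is extracted
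limits gluodissociation and inelastic scattering together.

\subsection{Optimality?}
\label{ssec_opt}
To see how much has been lost in these estimates, take $V_o=0$ and the
oscillator $V_s=M\Delta^2r^2/4-3\Delta/2-E_b$. Then
$\psi\propto e^{-M\Delta r^2/4}$, $\langle r^2\rangle=3/M\Delta$, and the
strength at $q=0$ is
\beq
s(\epsilon)=\frac{3}{M\Delta}\;\frac{4}{3\sqrt\pi}\;
\frac{\epsilon^{3/2}\,e^{-2\epsilon/\Delta}}{(\Delta/2)^{5/2}} \ .
\label{osc}
\eeq
Let the medium have its weight concentrated at $q\to0$ and
$\omega=\pm(E_b+\epsilon_*)$, as permitted by positivity and thermal symmetry.
Eqs.~(\ref{R}) and (\ref{Gam}) give
\beq
\Gamma_\psi=\pi\,G_E(\beta/2)\,s(\epsilon_*)\,e^{-(E_b+\epsilon_*)/2T} \ .
\eeq
With $z=\Delta/4T$, this is largest at $\epsilon_*=3\Delta/[4(1+z)]$, where
\beq
\frac{\Gamma_\psi}{\bar\Gamma}\simeq1.262\;\frac{\sqrt z}{(1+z)^{3/2}} \ .
\eeq
The ratio peaks at 0.486 for $\Delta=2T$, and exceeds 0.445 throughout
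$T\le\Delta\le4T$. In this range, no bound which depends only on $M$, $E_b$,
$\Delta$, $T$ and $G_E(\beta/2)$, and holds under our assumptions, can improve
on Eq.~(\ref{mid}) by more than a factor of 2.25. For the spin-averaged
charmonium and bottomonium splittings, $\Delta\simeq0.45$~GeV, the range is
about 115--450~MeV in temperature. The same construction with a single peak
applies to Eq.~(\ref{main}), with $z=\tau\Delta/2$.

\subsection{Lower Bounds}
\label{ssec_low}
At dipole order and for given potentials, the rate can also be bounded from
below. Write $s=\frac13\sum_\lambda s_{\lambda{\bf 0}}$ and
$k(\omega)=s(\omega-E_b)\,e^{-\omega\tau}$, so that
\beq
\Gamma_\psi=2\pi\int d\nu(\omega)\,k(\omega) \ , \qquad
d\nu=W(\omega)\,e^{\omega\tau}\,d\omega/2\pi \ .
\label{dip}
\eeq
Choose $\delta>0$ with $\tau+2\delta<\beta$ and set $x=e^{\omega\delta}$. The
moments $\int x^j d\nu=G(\tau+j\delta)\equiv G_j$, $j=0,1,2$, are then
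Euclidean data. Let $E_b<\omega_1<\omega_2$ and $x_i=e^{\omega_i\delta}$, and
let $k_0$ be the minimum of $k$ on $[\omega_1,\omega_2]$. For all $\omega$ one
has $k\ge4k_0(x-x_1)(x_2-x)/(x_2-x_1)^2$, and therefore
\beq
\Gamma_\psi\;\ge\;\frac{8\pi k_0}{(x_2-x_1)^2}\,
\left[x_2\,(G_1-x_1G_0)-(G_2-x_1G_1)\right] \ .
\label{low}
\eeq
Suppose that $s>0$ above threshold and $G_1/G_0>e^{E_b\delta}$. The bound is
then strictly positive if we take $x_1<G_1/G_0$ and $x_2$ large enough. Since
$\ln G$ is convex, the condition on $G_1/G_0$ can always be met if $G$ diverges
as $\tau\to\beta$, as it does in perturbation theory. Three Euclidean numbers
thus confine the rate to a finite interval which excludes zero, although this
interval can be very wide.

The best possible interval closes as the data improve. Consider any sequence of
positive densities whose correlators converge to $G$ on a dense set of times
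around $\tau$. By convexity they converge on a whole neighborhood of $\tau$.
The continuity theorem for moment generating functions~\cite{Cur42} then gives
weak convergence of the measures $d\nu$. The kernel $k$ is bounded by
Eq.~(\ref{sbound}). It is also continuous, because $u_\ell$ is continuous in
$p$ and the estimates of Sec.~\ref{ssec_str} control the tails of the integrals
in Eq.~(\ref{spw}). Hence the rates converge to $\Gamma_\psi$.

A narrow interval follows from one data point if the spectral function is
smooth. Assume, in case (B) at dipole order, that $\rho_E/\omega$ does not
decrease and $\rho_E/\omega^3$ does not increase. This is not known to hold in
QCD, but it describes interpolations between a linear and a cubic form of the
type used in lattice fits~\cite{Alt23}. Then $\rho_E(\omega')/\rho_E(\omega)$
lies between $v=\omega'/\omega$ and $v^3$, and Eq.~(\ref{R}) implies
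\beq
\frac{G_E(\beta/2)}{I_+(\omega)}\le\rho_E(\omega)\le
\frac{G_E(\beta/2)}{I_-(\omega)} \ , \qquad
I_\pm=\int_0^\infty\frac{d\omega'}{\pi}\,
\frac{m_\pm(v)}{\sinh(\omega'/2T)} \ ,
\label{env}
\eeq
with $m_+=\max(v,v^3)$ and $m_-=\min(v,v^3)$. Inserted into Eq.~(\ref{dip}),
these envelopes bracket the rate for the entire class of models. Their ratio
$I_+/I_-$ is 3.3 at $\omega=4T$ and 4.2 at $\omega=8T$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rate Equations at RHIC and LHC}
\label{sec_model}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The solution of Eq.~(\ref{rate}) is the sum of a direct and a regenerated part,
\beq
N_{dir}=N_\psi^0\,e^{-\int\Gamma_\psi dt} \ , \qquad
N_{reg}=\int dt\;\Gamma_\psi N_\psi^{eq}\,e^{-\int_t\Gamma_\psi dt'} \ .
\eeq
Let $J$ be the time integral of any of our upper bounds over the period
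considered. The weight multiplying $N_\psi^{eq}$ integrates to
$1-e^{-\int\Gamma_\psi dt}$, and so
\beq
N_{dir}\ge N_\psi^0\,e^{-J} \ , \qquad
N_{reg}\le\left(1-e^{-J}\right)\max_t N_\psi^{eq} \ .
\label{reg}
\eeq
Ref.~\cite{RG03} argued that the gain term may be dropped if $\tau_\psi$ is
long and $N_\psi^0\gg N_\psi^{eq}$. Eq.~(\ref{reg}) makes this criterion
quantitative in terms of Euclidean data: the relative error is at most
$(e^J-1)\max N_\psi^{eq}/N_\psi^0$.

In case (A), the assumption of thermalized charm quarks can be relaxed. By
detailed balance, thermal pairs with relative energy $\epsilon$ contribute
$N_\psi^{eq}\,s(\epsilon)W(E_b+\epsilon)\,d\epsilon$ to the gain term, which is
linear in the pair occupation. Suppose that this occupation exceeds the thermal
one by at most a factor $h\,e^{\alpha\epsilon}$, with $0\le\alpha<\beta$. This
allows any effective charm temperature. Using Eq.~(\ref{exp}) with
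$\tau-\alpha$ in place of $\tau$, we find for $\alpha<\tau<\beta$
\beq
\left(\frac{dN_\psi}{dt}\right)_{gain}\le h\,N_\psi^{eq}\,
\frac{M^{3/2}\Lambda}{\sqrt{8e(\tau-\alpha)}}\;e^{-E_b\tau}\,G_{adj}(\tau) \ .
\eeq

Table~\ref{tab} illustrates the size of Eq.~(\ref{mid}). We use the round value
${\cal R}=10$, which is not a lattice determination. For orientation,
$\kappa=11T^3$ at $T=195$~MeV~\cite{Alt23} would give
${\cal R}=3\kappa/(2\pi T^3)\simeq5$ from the linear part of $\rho_E$ alone.

\begin{table}[h]
\caption{Upper bound $\bar\Gamma$ in MeV from Eq.~(\ref{mid}), for
$\Delta=0.45$~GeV and ${\cal R}=10$. The entries are proportional to
${\cal R}$.}
\label{tab}
\begin{center}
\begin{tabular}{lccccc}
\hline
 & $M$ [GeV] & $E_b$ [GeV] & $T$=160~MeV & 180~MeV & 200~MeV \\
\hline
$J/\psi$       & 1.8 & 0.6 & 50 & 105 & 198 \\
$\Upsilon(1S)$ & 5.2 & 1.0 & 5  & 12  & 26  \\
\hline
\end{tabular}
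\end{center}
\end{table}

With these inputs, the $J/\psi$ relaxation time at 160~MeV is at least
3.9~fm/c. Well above 200~MeV, the bound no longer constrains the $J/\psi$
kinetics. Smooth spectral functions give rates well below it. For example,
$\rho_E\propto\omega$ with the strength of Eq.~(\ref{osc}) yields about one
tenth of the $J/\psi$ entry at 200~MeV. By Sec.~\ref{ssec_opt}, most of this
gap cannot be closed without more information on the medium, such as that used
in Eq.~(\ref{env}).

For a Bjorken expansion, $T^3t={\rm const}$, consider the stage after the
temperature has dropped to $T_1$ at time $t_1$. We keep $M$, $E_b$ and $\Delta$
fixed and replace ${\cal R}$ by its maximum over this stage. With $a=E_b/2T_1$
and $\zeta=T/T_1$, the inequality $1/\zeta-1\ge-\ln\zeta$ gives
\beq
J\le3t_1\bar\Gamma(T_1)\int_0^1d\zeta\;\zeta^{1/2}\,e^{-a(1/\zeta-1)}
\le\frac{6\,t_1\,\bar\Gamma(T_1)}{3+E_b/T_1} \ .
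\eeq
For the $\Upsilon(1S)$ of Table~\ref{tab}, with $T_1=200$~MeV and $t_1=5$~fm/c,
one has $J<0.48$. More than 60\% of the states then survive the rest of the QGP
phase, and regeneration stays below 39\% of the largest equilibrium number,
whatever the spectral function.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
\label{sec_concl}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The charmonium relaxation time is better constrained by equilibrium lattice QCD
than the diffusion coefficient through which it is often estimated. The reason
is that the repulsive octet channel spreads the dissociation strength over a
finite range of energies. As a result, one value of the Euclidean chromoelectric
correlator bounds the golden-rule rate of every bound state. This holds to all
orders in the medium coupling at dipole order, and to all electric multipoles
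for one dressed gluon exchange. For the ground state the bound requires no wave
function, and it is optimal within a factor of 2.25 at the temperatures of
interest. It carries over to limits on suppression and regeneration.

The bound is not a determination of the rate. That requires either a shape
assumption or precise data at several Euclidean times, in particular for the
adjoint correlator with dynamical quarks. An extension to multiple scattering
beyond the dipole limit, which matters most for loosely bound states, remains
open.

\end{document}
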